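# Fat Point Ideals on a Plane Conic: A Short Proof of Harbourne's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbourne determined the modules in the minimal free resolution of any fat point ideal supported on a plane conic, by proving that multiplication by linear forms is surjective for every numerically effective class on the blowing up. We give a short proof of his theorem using the Euler sequence, Serre duality and Riemann–Roch. The conic may be reducible or nonreduced, the points may be infinitely near, and the characteristic is arbitrary.

## 1. Introduction

Let $k$ be an algebraically closed field and let $R=k[\mathbf P^2]$. Let $\pi:X\to\mathbf P^2$ be obtained by successively blowing up points $p_1,\dots,p_r$, each lying on the surface produced by the earlier blowings up. As in [8], such points are called *essentially distinct*. Write $e_0$ for the pullback of the class of a line, and $e_i$ for the class of the total exceptional divisor of $p_i$. For integers $m_i\ge0$, the *fat point subscheme* $Z=m_1p_1+\cdots+m_rp_r$ is defined by the homogeneous ideal
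$$I_Z=\bigoplus_d H^0(X,F_d)\subset R,\qquad F_d=de_0-m_1e_1-\cdots-m_re_r .$$

The modules in a minimal free resolution of $I_Z$ are determined by its Hilbert function and by the number $\nu_d$ of its minimal generators in each degree $d$. For a class $F$ on $X$, let $\mathcal S(F,e_0)$ be the cokernel of
$$H^0(X,F)\otimes H^0(X,e_0)\to H^0(X,F+e_0).$$
Then $\nu_{d+1}=\dim\mathcal S(F_d,e_0)$. After removing fixed components, it suffices to know $h^0(X,F)$ and $\mathcal S(F,e_0)$ when $F$ is numerically effective (*nef*).

The points are said to *lie on a conic* if $2e_0-e_1-\cdots-e_r$ is the class of an effective divisor $Q$. Catalisano [1] found the resolution for distinct points of a smooth conic. The general case is the main theorem of Harbourne's paper [8, Theorem 3.1.2]:

> *If the points lie on a conic, then $\mathcal S(F,e_0)=0$ for every nef class $F$.*

We reprove this as Theorem 3.1.3. The separate results of [8] on special configurations on a cubic are not considered here.

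The proof in [8] passes from $F$ to $F-Q$, and so must study multiplication of sections on $Q$, which may have many components and be nonreduced. This is done in [8, Lemma 2.5], with further details in a 2003 addendum (see also [5]). That proof also uses Ramanujam vanishing, a lemma going back to Artin on divisors with $h^1(\mathcal O)=0$, a reordering of infinitely near points, and a separate theorem for the cases $r<2$.

None of these is needed here, and we never restrict a sheaf to $Q$. The cokernel $\mathcal S(F,e_0)$ embeds in $H^1(X,M(F))$, where $M=\pi^*\Omega_{\mathbf P^2}(1)$. Because $M$ has rank two, this group is dual to $H^1(X,M(-Q-F))$. If $F$ is a sum of integral curves of nonnegative self-intersection, the dual group vanishes by a degree count on one curve at a time. Riemann–Roch then shows that every nef class is such a sum. The same argument gives $h^1(X,F)=0$, so the results of [7] on anticanonical surfaces are not needed either, even for the Hilbert function.

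Several ingredients have precedents. Describing the cokernel by means of $M$ is standard; see [3, Section 2] for fat points. Reducing a multiplication map to a curve of the linear system is a method of Gallego and Purnaprajna [2, Observation 1.1], and Guardo and Harbourne [5, Section 2] add smooth rational curves one at a time on blowings up of six points. Our computation on a single curve is an elementary variant of Green's $H^0$-lemma [4]. The vanishing of $h^1$ and the exclusion of fixed components follow the outline of [7, Lemmas II.7 and III.7], but without Bertini's theorem, and with an Euler characteristic count in place of Artin's lemma. The description of the negative curves is essentially that of [8, Lemma 3.1.1(a)].

## 2. Background on Surfaces

We use the same symbol for a divisor, its class and its invertible sheaf. A *curve* is always reduced and irreducible. We call a curve $C$ *negative* if $C^2<0$. A negative curve is the only effective divisor in its class, and every other curve is nef. Put $Q=2e_0-e_1-\cdots-e_r$, so that
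$$K_X=-e_0-Q.$$

Besides Serre duality, we use the following textbook facts (see [6], and [9] for the last).

* $H^0(X,e_0)=R_1$, $h^1(X,\mathcal O_X)=0$, and $\chi(G)=1+(G^2-K_X\cdot G)/2$ for every class $G$.
* Every curve $C$ satisfies $C^2+K_X\cdot C\ge-2$.
* On a curve, an invertible sheaf of degree at most $0$ with a nonzero section is trivial.
* The fixed part $N$ of a nonempty complete linear system has $h^0(X,N)=1$.
* A nef class $F$ has $F^2\ge0$.

Note also that if $G\cdot e_0\ge0$, then $h^2(X,G)=h^0(X,K_X-G)=0$, since $e_0$ is nef and meets $K_X-G$ negatively. Thus
$$h^0(X,G)=\chi(G)+h^1(X,G)\quad\text{whenever } G\cdot e_0\ge0.\tag{1}$$

The pullback of the Euler sequence is an exact sequence of vector bundles
$$0\to M\to R_1\otimes\mathcal O_X\to\mathcal O_X(e_0)\to0.\tag{2}$$
It is locally split, so it remains exact on every curve.

**Lemma 2.1.** *We have $H^1(X,M)=0$. For every class $G$, the space $\mathcal S(G,e_0)$ embeds in $H^1(X,M(G))$, and*
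$$h^1(X,M(G))=h^1(X,M(-Q-G)),\qquad h^1(X,G)=h^1(X,-e_0-Q-G).\tag{3}$$

**Proof.** The first claim follows from (2), since $R_1\to H^0(X,e_0)$ is bijective and $h^1(X,\mathcal O_X)=0$. The embedding is given by the connecting map of (2) twisted by $G$. As $M$ has rank two and determinant $-e_0$, we have $M^\vee\cong M(e_0)$, and hence $M^\vee(K_X)\cong M(-Q)$. Both equalities in (3) are now Serre duality. $\diamondsuit$

## 3. Resolutions

From now on the points lie on a conic, and $Q$ denotes a fixed effective divisor in the class $2e_0-e_1-\cdots-e_r$.

### 3.1. Points on a conic

**Lemma 3.1.1.**

*(a) If $C$ is a nef curve, then $C\cdot e_0\ge1$. If equality holds, then $C\cdot Q>0$.*

*(b) Every negative curve is a component of $Q$, an exceptional component of $\pi$, or the proper transform of a line through at least two of the points. In particular, there are only finitely many.*

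**Proof.** A curve with $C\cdot e_0=0$ is one of the finitely many exceptional components of $\pi$, all of which are negative. A curve with $C\cdot e_0=1$ is the proper transform of a line. Its class is $e_0-\sum_{i\in J}e_i$ for some $J\subset\{1,\dots,r\}$, so $C^2=1-|J|$ and $C\cdot Q=C^2+1$. This proves (a).

If $C$ is negative and not a component of $Q$, then
$$-2\le C^2+K_X\cdot C=C^2-C\cdot Q-C\cdot e_0\le-1-C\cdot e_0,$$
so $C$ is of one of the two kinds just described. These fall into finitely many classes, which proves (b). $\diamondsuit$

**Lemma 3.1.2.** *Let $H=C_1+\cdots+C_n$, where $n\ge0$ and the $C_j$ are nef curves, not necessarily distinct. Then $\mathcal S(H,e_0)=0$ and $h^1(X,H)=0$.*

**Proof.** Let $E$ be either $M$ or $\mathcal O_X(-e_0)$. By Lemma 2.1, it suffices to show that $H^1(X,E(-Q-H))=0$ in both cases. We induct on $n$. The case $n=0$ follows from (3) with $G=0$.

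For $n>0$, put $C=C_n$ and $A=Q+C_1+\cdots+C_{n-1}$. Restriction to $C$ gives an exact sequence
$$H^0(C,E(-A)|_C)\to H^1(X,E(-Q-H))\to H^1(X,E(-A)).$$
The last term is zero by induction, so it is enough to show that the first is zero. Since $C$ is nef,
$$A\cdot C\ge Q\cdot C\ge0 .$$

If $E=\mathcal O_X(-e_0)$, then $E(-A)|_C$ has negative degree by Lemma 3.1.1(a), so it has no nonzero section.

Suppose that $E=M$ and that $M(-A)|_C$ has a nonzero section. By (2), so does $\mathcal O_C(-A)$. This sheaf has degree at most $0$, so it is trivial, and hence $Q\cdot C=0$. Our section is then a section of $M|_C$, which by (2) is a nonzero linear form vanishing on $\pi(C)$. Thus $C\cdot e_0\le1$ and $C\cdot Q=0$, contrary to Lemma 3.1.1(a). $\diamondsuit$

**Theorem 3.1.3** (Harbourne). *Let $X$ be the blowing up of $\mathbf P^2$ at essentially distinct points such that $2e_0-e_1-\cdots-e_r$ is effective. Then every nef class $F$ has $\mathcal S(F,e_0)=0$ and $h^0(X,F)=\chi(F)>0$.*

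**Proof.** By (1) and Riemann–Roch,
$$h^0(X,F)\ge\chi(F)=1+(F^2+F\cdot e_0+F\cdot Q)/2\ge1 .$$
Write $F=H+N$, where $N$ is the fixed part of $|F|$. There are only finitely many negative curves and none is fixed in $|H|$, so a general member of $|H|$ contains none of them. That member is a sum of nef curves. By Lemma 3.1.2 and (1),
$$\mathcal S(H,e_0)=0\quad\text{and}\quad h^0(X,H)=\chi(H).$$

It remains to show that $N=0$. Suppose not, so that $h^0(X,-N)=0$. The class $K_X+N$ is not effective, since otherwise $N=(K_X+N)+Q+e_0$ would give $h^0(X,N)\ge3$. Hence $h^2(X,-N)=0$ as well, and $\chi(-N)\le0$. Expanding by Riemann–Roch, we get
$$\chi(F)-\chi(H)=F\cdot N-\frac{N^2+K_X\cdot N}{2}=F\cdot N+1-\chi(-N)\ge1 .$$
Therefore $h^0(X,F)\ge\chi(F)>\chi(H)=h^0(X,H)$. This is impossible, because $N$ is the fixed part of $|F|$. $\diamondsuit$

### 3.2. Computing the resolution

For completeness, we recall from [8] how the theorem yields the resolution of $I_Z$. Write $h(d)=\dim(I_Z)_d$, and fix an ample class $B$ on $X$.

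Start with $F_d$. Whenever the current class meets a negative curve negatively, subtract that curve. This preserves $h^0$ and lowers the intersection number with $B$. If that number becomes negative, then $h(d)=0$. Otherwise we reach a class $H_d$ meeting every negative curve nonnegatively. Such a class is nef if it is effective. By (1) and Theorem 3.1.3, it is effective exactly when $H_d\cdot e_0\ge0$ and $\chi(H_d)>0$, and in that case $h(d)=\chi(H_d)$. This determines $h$.

**Corollary 3.2.1.** *The minimal free resolution of $I_Z$ has the form*
$$0\to\bigoplus_d R[-d]^{\nu_d-\Delta^3h(d)}\to\bigoplus_d R[-d]^{\nu_d}\to I_Z\to0,$$
*where $\Delta h(d)=h(d)-h(d-1)$ and*
$$\nu_{d+1}=\begin{cases}h(d+1)&\text{if }h(d)=0,\\ h(d+1)-h(d)-H_d\cdot e_0-2&\text{if }h(d)>0.\end{cases}$$

**Proof.** The case $h(d)=0$ is clear. If $h(d)>0$, let $s$ be a section defining the sum of the subtracted curves, so that $(I_Z)_d=s\,H^0(X,H_d)$. Theorem 3.1.3 gives $R_1(I_Z)_d=s\,H^0(X,H_d+e_0)$, and shows that this space has dimension
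$$\chi(H_d+e_0)=h(d)+H_d\cdot e_0+2.$$
This gives $\nu_{d+1}$. Since $I_Z$ is saturated, its module of syzygies is free, and the degrees of a basis are read off by comparing Hilbert functions. $\diamondsuit$

**Example 3.2.2.** Let $p_1,\dots,p_4$ be distinct points of a line, and let $p_{i+4}$ be infinitely near $p_i$ in a direction transverse to the line. The only conic through these eight points is the double line. Put $a=e_1+\cdots+e_4$ and $b=e_5+\cdots+e_8$. The negative curves have classes $e_0-a$ and, for $1\le i\le4$, the classes $e_i-e_{i+4}$, $e_{i+4}$ and $e_0-e_i-e_{i+4}$.

Take $Z=2(p_1+\cdots+p_4)+p_5+\cdots+p_8$. Then $h(d)=0$ for $d<3$, and
$$H_d=\begin{cases}(d-3)e_0&\text{for } d=3,4,\\ (d-1)e_0-a-b&\text{for } d=5,6,7,\\ F_d&\text{for } d\ge8.\end{cases}$$
For $d=3,\dots,9$ we find $h(d)=1,3,7,13,20,29,39$, and Corollary 3.2.1 gives
$$0\to R[-7]\oplus R[-9]\to R[-3]\oplus R[-5]\oplus R[-8]\to I_Z\to0 .$$
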